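\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\prc}{\mathcal{P}}
\newcommand{\lig}{\mathrm{lig}}
\newcommand{\inn}{\mathrm{int}}
\newcommand{\td}{\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\title{The Cost of Beating the Berg--Purcell Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately a receptor can measure a chemical concentration on a given energy budget, a tradeoff previously known only through numerical optimization and loose bounds. For every number of states and every entropy production per binding event, we find the least error of a Markov receptor with a time-averaged readout, and we prove that every optimal receptor is a ring. The same solution gives the least variance of a dwell time at a given entropy production. It also gives the least asymptotic error of a single-site sensor which must pay for its own time averaging.
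\end{abstract}

\section{Introduction}

Cells measure the concentration of a chemical by letting its molecules bind to receptors. Binding is random, so the measurement is noisy. Berg and Purcell (1977) showed that a cell which records the fraction of time a two-state receptor is bound makes a squared relative error of $2/\nu$, where $\nu$ is the expected number of binding events. Endres and Wingreen (2009) showed that the full binding history supports an error of $1/\nu$. A receptor can close the gap by passing through a sequence of internal states which makes its bound intervals more regular, but it must consume energy to do so (Mora and Wingreen 2010).

How much energy is needed has remained an open question. Lang, Fisher, Mora, and Mehta (2014) studied a family of ring-shaped receptors. They conjectured that accuracy is in general limited by the entropy production per binding event, which we denote by $s$, and asked what happens in networks other than rings. Harvey, Lahiri, and Ganguli (2023, hereafter HLG) posed the problem of finding the Pareto frontier over all Markov receptors. For receptors with one unbound state, read through the fraction of time bound, they proved that $\nu$ times the error is at least
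\begin{equation}\label{eq:hlg}
\max\{1,\ 8/(4+s)\}.
\end{equation}
They also optimized numerically over networks with up to ten states. The results suggested that non-uniform rings are optimal and that additional unbound states do not help. Skinner and Dunkel (2021) met the same tradeoff in a different form, as the least entropy production compatible with a given dwell-time variance, and they too computed it numerically.

In this paper, we solve the problem exactly. Our model (Section~\ref{sec:model}) allows any network of states, any number of binding sites, and any function of the state as the readout.

The main result (Section~\ref{sec:opt}) is that among receptors with at most $N$ states, the least value of $\nu$ times the error is
\[
\frac{2}{1+X_N(s)},
\]
where $X_N(s)$ is the value of an explicit maximization over two numbers. We give the rates of an optimal receptor and show that every optimal receptor is a ring with two kinds of edges. This proves both of HLG's numerical observations for all $N$. When the number of states is unrestricted, the frontier has a closed parametric form. It shows that \eqref{eq:hlg} overstates the initial return to energy by a factor of four.

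The problem as usually posed does not charge the cell for computing the time average. Mehta and Schwab (2012) and Govern and ten Wolde (2014b) studied that further cost in particular signaling networks. We determine it for all networks with one binding site (Section~\ref{sec:snapshot}). If the estimate must be read from the current state of the network, then the least error in the limit of long memory is $(1+X_\infty(s))/(2X_\infty(s))$ in the same units.

Finally, a receptor can be interpreted as a timer (Section~\ref{sec:timer}). This yields a formula for the curve of Skinner and Dunkel, and a proof that no network lies below it.

\section{Model}\label{sec:model}

\subsection{Setting}

A \emph{receptor} is an irreducible continuous-time Markov chain $(Z_t)$ on a finite set of states, with rates $k_{ij}$, together with a nonconstant function $n$. The nonnegative integer $n(i)$ is the number of ligand molecules bound in state $i$. Whenever $k_{ij}>0$, we require that $k_{ji}>0$ and $|n(j)-n(i)|\le 1$, and we call the pair $\{i,j\}$ an \emph{edge}. It is a \emph{ligand edge} if $n(i)\ne n(j)$ and an \emph{internal edge} otherwise.

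A transition $i\to j$ is \emph{binding} if $n(j)=n(i)+1$. At concentration $c$, the rate of each binding transition is multiplied by $c$ and all other rates are unchanged. We choose units so that the reference concentration is $c=1$. Let $L$ be the generator and $\pi$ the stationary distribution at $c=1$, and let $\pi'$ be the derivative of the stationary distribution with respect to $c$. The chain is always started in its steady state.

The stationary \emph{fluxes} are $F_{ij}=\pi_i k_{ij}$. The \emph{binding rate} and the \emph{entropy production rate} are
\[
R=\sum_{i\to j\text{ binding}}F_{ij},\qquad
\sigma=\sum_{\text{edges }\{i,j\}}(F_{ij}-F_{ji})\ln\frac{F_{ij}}{F_{ji}}.
\]
The receptor's \emph{cost} is $\sigma/R$, the free energy it dissipates per binding event in thermal units. The \emph{bias} of an edge is $|F_{ij}-F_{ji}|/(F_{ij}+F_{ji})$.

A \emph{readout} is a nonconstant real function $h$ of the state. Its \emph{gain} and \emph{asymptotic variance} are
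\[
G(h)=\sum_i\pi'_i\,h(i),\qquad
V(h)=\lim_{T\to\infty}\frac1T\Var\int_0^T h(Z_t)\,\td t .
\]
If $c$ is estimated by matching the time average of $h$ to its stationary mean, then the estimate has asymptotic variance $V(h)/(T\,G(h)^2)$. Multiplying by the expected number of binding events $\nu=RT$ gives the \emph{error}
\[
\err(h)=R\cdot V(h)/G(h)^2,
\]
which we take to be infinite if $G(h)=0$. The Berg--Purcell limit is $\err=2$ and the Endres--Wingreen limit is $\err=1$.

\subsection{Design problem}

A designer is allowed at most $N\ge3$ states and a cost of at most $s$. She chooses a receptor and a readout to minimize $\err$.

The error is a complicated function of the rates, so we change variables. Like Skinner and Dunkel (2021), we describe a receptor by its fluxes. These satisfy the \emph{balance condition}
\begin{equation}\label{eq:B}
\sum_j F_{ij}=\sum_j F_{ji}\quad\text{for every state }i.\tag{B}
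\end{equation}
Conversely, take positive fluxes satisfying \eqref{eq:B} on the edges of a connected graph, and any weights $w_i>0$. The rates $k_{ij}=F_{ij}/w_i$ define a chain whose stationary distribution and fluxes are $w$ and $F$ divided by $\sum_i w_i$.

We describe a readout $h$ by its \emph{potential} $\phi$, the solution of the Poisson equation $-L\phi=h-\E_\pi h$. It is unique up to a constant, and every nonconstant $\phi$ is the potential of the readout $-L\phi$. For any function $\phi$, let
\[
G[\phi]=\sum_{i\to j\text{ binding}}F_{ij}(\phi_j-\phi_i),\qquad
V[\phi]=\sum_{i,j}F_{ij}(\phi_j-\phi_i)^2 .
\]

\begin{proposition}\label{pr:reduced}
If $\phi$ is the potential of $h$, then $G(h)=G[\phi]$ and $V(h)=V[\phi]$.
\end{proposition}

\noindent(Section~\ref{sec:proofs} contains the proofs of the theorems and propositions.)

Both identities are standard, and the first goes back to Schweitzer (1968). They reduce the design problem to a choice of $(F,\phi)$ subject to \eqref{eq:B}. Neither the error nor the cost changes when $F$ or $\phi$ is multiplied by a positive constant.

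\subsection{Discussion of assumptions}

\paragraph{Linear binding:} Binding rates are proportional to the concentration, as in HLG. We neglect the diffusive return of a released molecule to the receptor, which is a separate source of noise (Bialek and Setayeshgar 2005).

\paragraph{General readouts:} HLG take $n\in\{0,1\}$ and $h=n$. We allow each state to signal at its own intensity, whether or not it is bound. Since $n$ may exceed 1, a receptor in our sense may also be a cluster of interacting binding sites. It will turn out that this freedom does not lower the optimal error.

\paragraph{Two-way transitions:} A one-way transition would have infinite entropy production, so excluding such transitions is without loss for a finite budget.

\subsection{Related models}

\subsubsection{Ideal observers}

An observer of the whole trajectory is limited only by the Cram\'er--Rao inequality, which gives $\err\ge1$ for every receptor (HLG; see also Liu and Gu 2025). Such an observer can count binding events and attains the bound at zero cost. Our observer sees only the time spent in each state. In terms of Proposition~\ref{pr:reduced}, the weights attached to transitions must be differences of a potential, and so must sum to zero around every cycle. This restriction is the source of the energy cost.

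\subsubsection{Uncertainty relations}

The thermodynamic uncertainty relation bounds the precision of a current by the entropy production (Barato and Seifert 2015; Gingrich et al.\ 2016). Related inequalities and identities connect responses to fluctuations (Dechant and Sasa 2020; Ptaszy\'nski, Aslyamov, and Esposito 2024).

We use three devices from this literature. The first is to test against a multiple of the stationary current, as Gingrich et al.\ and HLG do. The second is to decompose the current into cycles, as in Pietzonka, Barato, and Seifert (2016). The third is to bound entropy production in terms of $\artanh$ by Jensen's inequality, as in Vo, Van Vu, and Hasegawa (2022). What makes our bound exact is that we account for ligand edges and internal edges separately. The two kinds of dissipation turn out to be complements, since neither reduces the bound without the other.

\section{Optimal receptors}\label{sec:opt}

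\subsection{Characterizing the optimum}

Write $m=N-2$. A ring with $N$ states and two ligand edges has $m$ internal edges. Suppose that the ligand edges have bias $\alpha\in(0,1)$ and the internal edges have bias $\beta\in(0,1)$, and define
\[
X(\alpha,\beta)=\frac{m\alpha^2\beta}{2\alpha+m\beta},\qquad
K(\alpha,\beta)=4\alpha\artanh\alpha+2m\alpha\artanh\beta .
\]

\begin{definition}\label{def:ring}
The \emph{$(\alpha,\beta)$-ring} has one unbound state $0$ and bound states $1,\dots,m+1$, in which $n=1$. Its rates are $k_{ij}=F_{ij}/w_i$, where
\begin{gather*}
F_{0,1}=F_{m+1,0}=\frac{1+\alpha}2,\qquad F_{1,0}=F_{0,m+1}=\frac{1-\alpha}2,\\
F_{i,i+1}=\frac{\alpha(1+\beta)}{2\beta},\qquad F_{i+1,i}=\frac{\alpha(1-\beta)}{2\beta}\qquad(1\le i\le m).
\end{gather*}
The weight $w_0>0$ is arbitrary. With $X=X(\alpha,\beta)$, the other weights are
\[
w_1=w_{m+1}=\frac{1-X}2+\frac Xm,\qquad w_i=\frac{2X}m\quad(2\le i\le m).
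\]
\end{definition}

We will see that this receptor has cost $K(\alpha,\beta)$, and that the readout $h=n$ has error $2/(1+X(\alpha,\beta))$. The best such ring on a budget $s>0$ therefore solves
\begin{equation}\label{eq:XN}
X_N(s)=\max\big\{X(\alpha,\beta)\ :\ (\alpha,\beta)\in(0,1)^2,\ K(\alpha,\beta)\le s\big\}.
\end{equation}
This problem has a unique solution $(\alpha^*,\beta^*)$, as we show in Appendix~\ref{app}. We set $X_N(0)=0$. The following theorem says that no other design does better.

\begin{theorem}\label{th:main}
Let $N\ge3$ and $s\ge0$. For every receptor with at most $N$ states and cost at most $s$, and every readout $h$,
\begin{equation}\label{eq:main}
\err(h)\ \ge\ \frac{2}{1+X_N(s)} .
\end{equation}
If $s>0$, then the $(\alpha^*,\beta^*)$-ring with $h=n$ attains the bound. Moreover, every receptor which attains it is a single cycle of $N$ states, with two ligand edges of bias $\alpha^*$ and $N-2$ internal edges of bias $\beta^*$.
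\end{theorem}

For $s=0$ the bound is attained by the two-state receptor of Berg and Purcell. For $s>0$ one binding site, one unbound state, and the simplest readout still suffice. Since $w_0$ and the unit of time are free, the optimum is compatible with any binding rate and any fraction of time bound. Since $X<m/(m+2)$, the first and last bound states are always occupied more than those between them, which accounts for the non-uniformity seen by HLG.

To prove the theorem, we attach a Lagrange multiplier to a single consequence of \eqref{eq:B}: the potential differences, weighted by a stationary current, sum to zero. The relaxed problem separates across edges. Convexity then shows that all ligand edges should have one bias and all internal edges another. The limit on the number of states enters through the extreme rays of the cone of stationary currents, which are simple cycles.

\subsection{Comparative statics}

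We next describe how the frontier depends on the two resources. Let
\[
\rho(\alpha)=\left(\frac{\artanh\alpha}{2\alpha}+\frac1{2(1-\alpha^2)}\right)^{1/2}.
\]

\begin{proposition}\label{pr:statics}
For $s>0$, $X_N(s)$ is strictly increasing in both $s$ and $N$. Its limit $X_\infty(s)$ as $N\to\infty$ is given parametrically by
\begin{equation}\label{eq:param}
s=4\alpha\artanh\alpha+4\alpha^2\rho(\alpha),\qquad
X_\infty=\frac{\alpha^2\rho(\alpha)}{1+\rho(\alpha)},\qquad 0<\alpha<1 .
\end{equation}
The optimal error $\err_N(s)=2/(1+X_N(s))$ satisfies
\begin{align*}
\err_N(s)&=2-s/8+O(s^2)&&\text{as }s\to0,\text{ for }3\le N\le\infty,\\
\err_N(s)&\to 1+1/(N-1)&&\text{as }s\to\infty,\text{ for }N<\infty,\\
\err_\infty(s)&=1+\frac2s+\frac{8\ln s}{s^2}+O(s^{-2})&&\text{as }s\to\infty .
\end{align*}
\end{proposition}

An additional state therefore always helps, although near equilibrium the benefit is of second order.

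\begin{example}
The following table lists three points of the frontier \eqref{eq:param}.
\begin{center}
\begin{tabular}{l|ccc}
$\alpha$ & 0.50 & 0.75 & 0.95\\
\hline
cost $s$ & 2.20 & 5.93 & 15.87\\
optimal error $\err_\infty(s)$ & 1.77 & 1.51 & 1.22\\
earlier bound \eqref{eq:hlg} & 1.29 & 1 & 1
\end{tabular}
\end{center}
Closing half of the gap between the two classical limits costs about six thermal units per binding event, however many states are used.
\end{example}

\subsection{Limited fuel}

A cell may be constrained by the strength of its fuel rather than by its consumption. The \emph{affinity} of a directed cycle is the sum of $\ln(k_{ij}/k_{ji})$ along it, which is the free energy released in one turn. Rings remain optimal under a limit on affinities.

\begin{proposition}\label{pr:fuel}
Let $N\ge3$ and $\mathcal A>0$. Among receptors with at most $N$ states in which every simple cycle has affinity at most $\mathcal A$, the least error is $2/(1+X)$, where $X$ is the maximum of $X(\alpha,\beta)$ subject to $4\artanh\alpha+2m\artanh\beta\le\mathcal A$.
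\end{proposition}

\subsection{Finite horizons}

Theorem~\ref{th:main} concerns uniform averages over long times. The next result covers any horizon and any weighting over time. Let $I_0=\sum_i(\pi_i')^2/\pi_i$ be the Fisher information in the initial state.

\begin{proposition}\label{pr:finite}
Fix a receptor with at most $N$ states and cost at most $s$. Let $Y=\int_0^T h_t(Z_t)\,\td t$, where $h_t(i)$ is bounded and measurable in $t$. Then
\[
\left(\frac{\td}{\td c}\E Y\right)^2\le\left(I_0+RT\cdot\frac{1+X_N(s)}2\right)\Var Y .
\]
\end{proposition}

\section{Instantaneous readouts}\label{sec:snapshot}

So far the time average has been computed for free. We now require the network to do its own averaging. The state $Z_t$ describes the receptor together with any downstream molecules, $\sigma$ is their total entropy production, and the estimate must be based on the single observation $h(Z_0)$. We assume one binding site, so that $n\in\{0,1\}$, and place no limit on the number of states.

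The \emph{precision} and \emph{memory} of a readout are
\[
\prc(h)=\frac{G(h)^2}{\Var_\pi h},\qquad T_h=\frac{V(h)}{\Var_\pi h}.
\]
The precision is the reciprocal of the squared relative error given by linear error propagation. The memory is the integral of the autocorrelation function of $h(Z_t)$ over the real line. Note that $\err(h)=RT_h/\prc(h)$, so $\err$ keeps its meaning, with $T_h$ in place of the observation time.

\begin{theorem}\label{th:snapshot}
Let $s\ge0$ and $X=X_\infty(s)$. For every network with one binding site and cost at most $s$, and every readout $h$,
\begin{equation}\label{eq:snap}
\sqrt{\prc(h)}\ \le\ \frac12+\sqrt{\frac{2X}{1+X}\cdot RT_h}\, .
\end{equation}
For every $s>0$, there is a sequence of such networks and readouts along which $RT_h\to\infty$ and $\err(h)\to(1+X)/(2X)$.
\end{theorem}

In words, the least error of a sensor with long memory is $(1+X_\infty(s))/(2X_\infty(s))$. At the three budgets in the example above, it equals $4.31$, $2.05$, and $1.28$.

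For $s=0$ the theorem gives $\prc\le1/4$, the equilibrium limit of Govern and ten Wolde (2014a). For small $s$ the least error is asymptotic to $8/s$. A readout with correlation time $\tau=T_h/2$ then has squared relative error at least about $4/(\sigma\tau)$. Govern and ten Wolde (2014b) derived a limit of this form for push--pull networks. Theorem~\ref{th:snapshot} shows that no other single-site architecture evades it, and gives the exact tradeoff away from equilibrium.

The networks which approach the bound are counters. The counter tends to rise by a fixed amount with each binding event and to run down while the receptor is unbound. It thus compares the number of binding events with the time spent unbound, which are the two statistics used by the maximum likelihood estimator.

\section{Model interpretation: Timers and dwell times}\label{sec:timer}

Consider any irreducible finite Markov chain with two-way transitions, and a nonempty proper subset $A$ of its states. Let $R$ be the stationary rate of entries into $A$. Let $D$ be the duration of a visit to $A$, with the entry state drawn in proportion to the stationary entry fluxes. Its \emph{variability} is $v=\Var D/(\E D)^2$.

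Taking $n$ to be the indicator of $A$ turns the chain into a receptor. If there is one unbound state, then $\err(n)=1+v$ (Endres and Wingreen 2009; HLG). This identity leads to the following result.

\begin{theorem}\label{th:timer}
Let $N\ge3$. If $A$ has at most $N-1$ states and $\sigma/R\le s$, then
\[
v\ \ge\ \frac{1-X_N(s)}{1+X_N(s)},
\]
whatever the number of states outside $A$. For $s>0$, the bound states of the $(\alpha^*,\beta^*)$-ring attain the bound.
\end{theorem}

As $s\to\infty$, this becomes the bound $v\ge1/(N-1)$ of Aldous and Shepp (1987). Skinner and Dunkel (2021) use the opposite direction to infer entropy production from measured dwell times. Their estimator is $\sigma\ge2R\Lambda(v)$, where $\Lambda(v)$ is the infimum of $\sigma/(2R)$ over all chains with variability $v$.

\begin{corollary}
On $0<v<1$, the function $\Lambda$ is given parametrically by
\[
\Lambda=2\alpha\artanh\alpha+2\alpha^2\rho(\alpha),\qquad
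v=\frac{1+(1-\alpha^2)\rho(\alpha)}{1+(1+\alpha^2)\rho(\alpha)},\qquad 0<\alpha<1 .
\]
In particular, $v=1/\Lambda+2\ln\Lambda/\Lambda^2+O(\Lambda^{-2})$ as $\Lambda\to\infty$.
\end{corollary}

\begin{proof}
The lower bound on $\Lambda$ follows from Theorem~\ref{th:timer} and \eqref{eq:param}, both sides of which are strictly increasing in $\alpha$. For large $m$, the ring with $\beta=2\alpha\rho(\alpha)/m$ has exactly the stated variability, and its cost tends to twice the stated $\Lambda$ as $m\to\infty$. The expansion is the last one in Proposition~\ref{pr:statics}, with $s=2\Lambda$.
\end{proof}

By optimizing over Langevin timers, Skinner and Dunkel obtained an upper estimate of the same form, with coefficient $4$ on the logarithmic term. The corollary shows that their leading term is optimal among all Markov timers and that the optimal coefficient is $2$.

\section{Proofs}\label{sec:proofs}

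\subsection{Proof of Proposition~\ref{pr:reduced}}

For every $\phi$, the stationary mean of the generator applied to $\phi$ is zero at every concentration. Differentiating at $c=1$ gives
\begin{equation}\label{eq:response}
-\sum_i\pi_i'\,(L\phi)_i=G[\phi].
\end{equation}
Since $\sum_i\pi_i'=0$, the left-hand side is $G(h)$ when $\phi$ is the potential of $h$.

Next, $\phi(Z_T)-\phi(Z_0)-\int_0^T L\phi(Z_t)\,\td t$ is a martingale of finite variation which jumps by $\phi_j-\phi_i$ at each transition $i\to j$. Its variance is therefore $T\,V[\phi]$. It differs from $\int_0^T(h(Z_t)-\E_\pi h)\,\td t$ by a bounded quantity, so $V(h)=V[\phi]$.

\subsection{Proof of Theorem~\ref{th:main}}

\paragraph{Notation.} Rescale time so that $R=1$, and let $\phi$ be the potential of $h$. Orient each edge $e=(i\to j)$ so that $F_{ij}\ge F_{ji}$, and let
\begin{gather*}
J_e=F_{ij}-F_{ji},\qquad S_e=F_{ij}+F_{ji},\qquad b_e=J_e/S_e\in[0,1),\\
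\omega_e=n(j)-n(i),\qquad d_e=\phi_j-\phi_i .
\end{gather*}
We write $\sum_\lig$ and $\sum_\inn$ for sums over ligand edges and internal edges. By \eqref{eq:B}, $J$ is a circulation, meaning that its inflow and outflow agree at each state. The differences of any function of the state, weighted by a circulation, sum to zero. In particular $\sum_\lig J_e\omega_e=0$. The binding flux on a ligand edge is $(S_e+J_e\omega_e)/2$, and the potential changes by $\omega_ed_e$ in the binding direction. Hence
\begin{equation}\label{eq:basic}
\sum_\lig S_e=2,\qquad
2G[\phi]=\sum_\lig(S_e\omega_e+J_e)\,d_e,\qquad
V[\phi]=\sum_eS_ed_e^2 .
\end{equation}
The cost is $\sigma=2\sum_eJ_e\artanh b_e$.

The nonnegative circulation $J$ is a positive combination of simple directed cycles. Fix such a decomposition, retain the cycles which contain a ligand edge, and let $C$ be their weighted sum. Then $C$ is a circulation, $0\le C\le J$, and $C=J$ on ligand edges. Define
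\[
x=\frac12\sum_\lig\frac{J_e^2}{S_e},\qquad
y=\frac12\sum_\inn\frac{C_e^2}{S_e},\qquad
\alpha=\sqrt x<1,\qquad H=\sum_\inn C_e .
\]
Since $n$ returns to its initial value around a cycle, each retained cycle has at least two ligand edges, and so at most $m$ internal edges. Together with the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{eq:count}
H\le\frac m2\sum_\lig J_e\le m\alpha .
\end{equation}

\paragraph{Bounding the error.} We have $\sum_eC_ed_e=0$. Subtracting $\theta$ times this sum from the expression for $2G[\phi]$ in \eqref{eq:basic} gives $2G[\phi]=\sum_eS_ea_ed_e$, where
\[
a_e=\begin{cases}\omega_e+(1-\theta)\,b_e&\text{on ligand edges,}\\ -\theta\,C_e/S_e&\text{on internal edges.}\end{cases}
\]
The cross term in $\sum_eS_ea_e^2$ is a multiple of $\sum_\lig J_e\omega_e=0$. The Cauchy--Schwarz inequality therefore yields
\begin{equation}\label{eq:cs}
4G[\phi]^2\le V[\phi]\sum_eS_ea_e^2=2V[\phi]\,\big(1+(1-\theta)^2x+\theta^2y\big).
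\end{equation}
If $x=0$ take $\theta=0$, and if $y=0$ take $\theta=1$. In either case $\err(h)\ge2$, and \eqref{eq:main} holds. Otherwise, take $\theta=x/(x+y)$ and let $\beta=2y/(m\alpha)$. The number $2y/H$ is an average of the numbers $C_e/S_e<1$ with weights $C_e/H$, so \eqref{eq:count} gives $0<\beta\le2y/H<1$. Then \eqref{eq:cs} says that
\begin{equation}\label{eq:errbound}
\err(h)\ge\frac2{1+xy/(x+y)}=\frac2{1+X(\alpha,\beta)} .
\end{equation}

\paragraph{Bounding the cost.} The function
\begin{equation}\label{eq:f}
f(x)=4\sqrt x\artanh\sqrt x=4\sum_{k\ge1}\frac{x^k}{2k-1}
\end{equation}
is strictly convex on $[0,1)$. Jensen's inequality with weights $S_e/2$ gives
\begin{equation}\label{eq:ligcost}
2\sum_\lig J_e\artanh b_e=\sum_\lig\frac{S_e}2f(b_e^2)\ge f(x)=4\alpha\artanh\alpha .
\end{equation}
For the internal edges,
\begin{equation}\label{eq:intcost}
\sum_\inn J_e\artanh b_e\ge\sum_\inn C_e\artanh\frac{C_e}{S_e}\ge H\artanh\frac{2y}H\ge m\alpha\artanh\beta .
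\end{equation}
The first step uses $C\le J$. The second is Jensen's inequality for the strictly convex function $\artanh$ on $[0,1)$. The third uses \eqref{eq:count} and the fact that $H\artanh(2y/H)$ is strictly decreasing in $H$. It follows that $K(\alpha,\beta)\le\sigma\le s$. Hence $X(\alpha,\beta)\le X_N(s)$, and \eqref{eq:errbound} implies \eqref{eq:main}.

\paragraph{Attainment.} Consider the $(\alpha,\beta)$-ring for any $(\alpha,\beta)\in(0,1)^2$. We may compute with the unnormalized fluxes of Definition~\ref{def:ring}. Every edge carries the current $\alpha$, so \eqref{eq:B} holds. The binding flux is $1$ and the cost is $K(\alpha,\beta)$.

Let $X=X(\alpha,\beta)$ and $\delta=X/\alpha$, and note that
\begin{equation}\label{eq:delta}
\frac{\alpha\delta}{m\beta}=\frac{\alpha^2}{2\alpha+m\beta}=\frac{\alpha-\delta}2 .
\end{equation}
Set $\phi_0=0$ and $\phi_i=1+\delta-2\delta(i-1)/m$ for $1\le i\le m+1$. By \eqref{eq:delta}, the sum $\sum_jF_{ij}(\phi_i-\phi_j)$ equals
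\begin{align*}
\frac{(1-\alpha)(1+\delta)}2+\frac{\alpha-\delta}2+\frac Xm&=w_1&&\text{for }i=1,\\
\alpha\cdot\frac{2\delta}m&=w_i&&\text{for }2\le i\le m,\\
\frac{(1+\alpha)(1-\delta)}2-\frac{\alpha-\delta}2+\frac Xm&=w_{m+1}&&\text{for }i=m+1 .
\end{align*}
Thus $-L\phi=1$ at every bound state. Since $L\phi$ has mean zero, $-L\phi$ is a positive multiple of $n-\E_\pi n$, and $\phi$ is a multiple of the potential of $n$. Finally,
\begin{align*}
G[\phi]&=\tfrac12(1+\alpha)(1+\delta)+\tfrac12(1-\alpha)(1-\delta)=1+X,\\
V[\phi]&=(1+\delta)^2+(1-\delta)^2+\frac{4\alpha\delta^2}{m\beta}=2(1+X).
\end{align*}
So $\err(n)=2/(1+X(\alpha,\beta))$. At $(\alpha^*,\beta^*)$ this is the bound \eqref{eq:main}.

\paragraph{Equality.} Suppose that $s>0$ and that equality holds in \eqref{eq:main}. Then $\err(h)<2$, so $x,y>0$, and the pair $(\alpha,\beta)$ constructed above solves \eqref{eq:XN}. By Lemma~\ref{le:finite} in Appendix~\ref{app}, it equals $(\alpha^*,\beta^*)$ and $K(\alpha,\beta)=s$. Equality therefore holds throughout \eqref{eq:cs}, \eqref{eq:ligcost}, and \eqref{eq:intcost}.

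Equality in \eqref{eq:ligcost} means that every ligand edge has bias $\alpha$. Equality in \eqref{eq:intcost} means that $C=J$, that every internal edge has bias $0$ or $\beta$, and that $H=m\alpha$. By \eqref{eq:count}, every cycle in the decomposition then has exactly two ligand edges and $m$ internal edges. In particular, the receptor has $N$ states and each of these cycles visits all of them. Equality in \eqref{eq:cs} means that $d=\kappa a$ for some $\kappa\ne0$.

Fix one of the cycles. Removing its ligand edges leaves two directed paths, one of which may be a single state, and these are the two level sets of $n$. Along each path, $\phi$ changes by the same nonzero amount $-\kappa\theta\beta$ at every step. Any internal edge joins two distinct states of one path and has $|d_e|\in\{0,|\kappa|\theta\beta\}$. It must therefore join neighbors, so there are no internal edges outside the two paths.

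Every cycle in the decomposition uses all $m$ internal edges, and so coincides with the one we fixed. Every ligand edge carries a positive current, and so lies on this cycle. The receptor has no other edges.

\subsection{Proof of Proposition~\ref{pr:statics}}

Monotonicity and \eqref{eq:param} are proved in Lemmas~\ref{le:finite} and~\ref{le:infinite} in Appendix~\ref{app}.

As $\alpha\to0$, \eqref{eq:param} gives $s=8\alpha^2+O(\alpha^4)$ and $X_\infty=\alpha^2/2+O(\alpha^4)$. For finite $N$, the choice $\beta=2\alpha/m$ gives $X=\alpha^2/2$ and $K=8\alpha^2+O(\alpha^4)$. Since $X_N\le X_\infty$, we obtain $X_N(s)=s/16+O(s^2)$ for all $N$.

For finite $N$, every pair $(\alpha,\beta)$ is feasible when $s$ is large enough. Hence $X_N(s)\to\sup X=m/(m+2)$, and $\err_N(s)\to N/(N-1)$.

For the last expansion, let $\alpha\to1$ and write $\rho=\rho(\alpha)$. Then $(1-\alpha^2)\rho^2\to1/2$, so $\artanh\alpha=\ln\rho+O(1)$ and
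\[
s=4\rho+4\ln\rho+O(1),\qquad
1-X_\infty=1-\alpha^2+\frac{\alpha^2}{1+\rho}=\frac1\rho+O(\rho^{-2}).
\]
Therefore
\[
\frac1{\err_\infty(s)-1}=\frac2{1-X_\infty}-1=2\rho+O(1)=\frac s2-2\ln s+O(1).
\]
Taking reciprocals gives the result.

\subsection{Proof of Proposition~\ref{pr:fuel}}

The maximum exists by the compactness argument in Lemma~\ref{le:finite}. The $(\alpha,\beta)$-ring has affinity $4\artanh\alpha+2m\artanh\beta$, so the stated error is attained.

For the lower bound, use the notation in the proof of Theorem~\ref{th:main}. We may assume that $x,y>0$. The affinity of a cycle in the decomposition is the sum of $2\artanh b_e$ over its edges, since the factors $\pi_i$ cancel around a cycle. The retained cycles have total weight at most $\frac12\sum_\lig J_e\le\alpha$. Using \eqref{eq:ligcost} and the last two steps of \eqref{eq:intcost}, we get
\[
\alpha\mathcal A\ge2\sum_eC_e\artanh b_e\ge2\sum_eC_e\artanh\frac{C_e}{S_e}\ge K(\alpha,\beta).
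\]
Dividing by $\alpha$ shows that $(\alpha,\beta)$ satisfies the constraint in the proposition. The result follows from \eqref{eq:errbound}.

\subsection{Proof of Proposition~\ref{pr:finite}}

Let $\phi_t(i)=\E\big[\int_t^Th_r(Z_r)\,\td r\mid Z_t=i\big]$ at $c=1$. Then $\phi_T=0$ and $h_t=-\partial_t\phi_t-L\phi_t$ for almost every $t$. By \eqref{eq:response},
\[
\frac{\td}{\td c}\E Y=\int_0^T\sum_i\pi_i'\,h_t(i)\,\td t=\sum_i\pi_i'\,\phi_0(i)+\int_0^TG[\phi_t]\,\td t .
\]
The martingale $\int_0^th_r(Z_r)\,\td r+\phi_t(Z_t)$ starts at $\phi_0(Z_0)$ and ends at $Y$. Summing its squared jumps gives
\[
\Var Y=\Var_\pi\phi_0+\int_0^TV[\phi_t]\,\td t .
\]
Now $\big(\sum_i\pi_i'\phi_0(i)\big)^2\le I_0\Var_\pi\phi_0$. Every nonconstant function is a potential, so Theorem~\ref{th:main} gives $G[\phi_t]^2\le\frac12R\,(1+X_N(s))\,V[\phi_t]$ for every $t$. The Cauchy--Schwarz inequality completes the proof.

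\subsection{Proof of Theorem~\ref{th:snapshot}}

\paragraph{The bound.} Rescale time so that $R=1$, and use the notation of \eqref{eq:basic}. Write $G=G[\phi]$ and $V=V[\phi]$. Let $D_\ell$, $D_0$, and $D_1$ be the sums of $J_ed_e$ over the ligand edges, the edges between unbound states, and the edges between bound states. Let $W=\sum_\lig S_e\omega_ed_e$. Then
\begin{equation}\label{eq:three}
2G=W+D_\ell,\qquad D_\ell+D_0+D_1=0,\qquad \Cov_\pi(h,n)=G+D_0 .
\end{equation}
The last identity holds because
\[
\Cov_\pi(h,n)=-\sum_{i:\,n(i)=0}\pi_i\,(h(i)-\E_\pi h)=\sum_{i:\,n(i)=0}\ \sum_jF_{ij}(\phi_j-\phi_i).
\]
Since $n\in\{0,1\}$, we have $|\Cov_\pi(h,n)|\le\frac12\sqrt{\Var_\pi h}$. If $s=0$, then $D_0=0$ and \eqref{eq:snap} follows.

Suppose that $s>0$, and let $(x_*,y_*)$ be as in Lemma~\ref{le:infinite}, so that $1/X=1/x_*+1/y_*$. Define
\[
p_1=\frac X{1+X},\qquad p_2=\frac{p_1}{x_*},\qquad p_3=\frac{p_1}{y_*}.
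\]
Then $p_1+p_2+p_3=1$ and $0<p_1<1/2$. The lemma also gives $0\le p_2-p_1\le p_3$. From \eqref{eq:three},
\begin{align*}
G-(1-2p_1)\Cov_\pi(h,n)&=p_1W+p_1D_\ell-(1-2p_1)D_0\\
&=p_1W+p_2D_\ell-p_3D_0+(p_2-p_1)D_1,
\end{align*}
where the second line adds $(p_2-p_1)(D_\ell+D_0+D_1)=0$.

Let $x=\frac12\sum_\lig J_e^2/S_e$ as before, and now let $y=\frac12\sum_\inn J_e^2/S_e$. By \eqref{eq:ligcost} and $\artanh b\ge b$, we have $f(x)+4y\le s$. Apply the Cauchy--Schwarz inequality as in \eqref{eq:cs}, and then \eqref{eq:tangent}:
\begin{align*}
\big(G-(1-2p_1)\Cov_\pi(h,n)\big)^2&\le2V\,(p_1^2+p_2^2\,x+p_3^2\,y)\\
&\le2Vp_1^2\left(1+\frac1X\right)=\frac{2X}{1+X}\,V .
\end{align*}
Hence $|G|\le\frac12\sqrt{\Var_\pi h}+\sqrt{2XV/(1+X)}$. Dividing by $\sqrt{\Var_\pi h}$ gives \eqref{eq:snap}.

\paragraph{Attainment.} Fix $m\ge1$, $(\alpha,\beta)\in(0,1)^2$, and a large integer $M$. The network has unbound states $U_0,\dots,U_{M+m}$ and bound states $B_0,\dots,B_M$. For $0\le z\le M$, consider the cycle
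\[
U_z\to B_z\to U_{z+m}\to U_{z+m-1}\to\dots\to U_z .
\]
Let $F^z$ have forward and backward fluxes $(1\pm\alpha)/2$ on the two ligand edges of this cycle, and $\alpha(1\pm\beta)/(2\beta)$ on its internal edges. Define the network by the fluxes and weights
\[
F=\sum_{z=0}^M\binom Mz F^z,\qquad w(B_z)=\binom Mz,\qquad w(U_z)=\binom{M+m}z .
\]
The graph is connected and \eqref{eq:B} holds. Cycles which share an edge traverse it in the same direction and with the same bias. The entropy production is therefore additive over cycles, and the cost is $K(\alpha,\beta)$. The binding rate is $R=1/(1+2^m)$, independently of $M$.

Let $\phi(U_z)=2z/(m\alpha)$ and $\phi(B_z)=\phi(U_z)+1+1/\alpha$, and take $h=-L\phi$. Along each cycle, $\phi$ changes by $1/\alpha+1$, then by $1/\alpha-1$, and then $m$ times by $-2/(m\alpha)$. Each $F^z$ has binding flux $1$. Hence
\begin{align*}
G(h)/R&=\frac{1+\alpha}2\left(1+\frac1\alpha\right)+\frac{1-\alpha}2\left(1-\frac1\alpha\right)=2,\\
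V(h)/R&=2+\frac2{\alpha^2}+\frac4{m\alpha\beta}=2+\frac2{X(\alpha,\beta)} .
\end{align*}
It follows that $\err(h)=(1+X(\alpha,\beta))/(2X(\alpha,\beta))$ for every $M$.

We claim that $\Var_\pi h\to0$ as $M\to\infty$. Consider the drift $\sum_jF^z_{ij}(\phi_j-\phi_i)$ which one cycle contributes at state $i$. At $B_z$ it is
\[
\frac{1+\alpha}2\left(\frac1\alpha-1\right)-\frac{1-\alpha}2\left(\frac1\alpha+1\right)=0 .
\]
At $U_{z+k}$ it is a number $\gamma_k$ which depends on neither $z$ nor $M$. Since $F^z$ satisfies \eqref{eq:B}, the drifts sum to zero, and so $\sum_{k=0}^m\gamma_k=0$. Thus $h$ vanishes on bound states, while
\[
h(U_z)=-\sum_{k=0}^m\gamma_k\,\frac{\binom M{z-k}}{\binom{M+m}z}
=-\sum_{k=0}^m\gamma_k\,\frac{(z)_k\,(M+m-z)_{m-k}}{(M+m)_m},
\]
where $(z)_k=z(z-1)\cdots(z-k+1)$. Each ratio lies in $[0,1]$. Conditional on the receptor being unbound, $z$ is binomial with parameters $M+m$ and $1/2$, so each ratio converges in probability to $2^{-m}$. Hence $h$ is bounded uniformly in $M$ and converges in probability to zero, which proves the claim.

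Since $R$ and $V(h)$ do not depend on $M$, we have $RT_h\to\infty$. For each $N$, apply the construction to the solution of \eqref{eq:XN}, with $M$ so large that $RT_h\ge N$. As $N\to\infty$ we obtain the required sequence.

\subsection{Proof of Theorem~\ref{th:timer}}

As in Skinner and Dunkel (2021, Lemma 2), merge the states outside $A$ into one state $0$ by adding their stationary probabilities and their fluxes to and from each state of $A$. This preserves \eqref{eq:B}, the entry fluxes, the rates within $A$, and the total exit rate from each state of $A$. It therefore preserves $R$ and the distribution of $D$. It does not increase $\sigma$, because $(a-b)\ln(a/b)$ is nonnegative, convex, and homogeneous of degree one, hence subadditive. We obtain a receptor with at most $N$ states, cost at most $s$, and one unbound state.

Let $\phi_i$ be the expected time to reach $0$ from $i$. Then $\phi_0=0$ and $-L\phi=1$ on $A$, so $\phi$ is a multiple of the potential of $n$. The entry state has distribution $F_{0i}/R$, and so $\E D=G[\phi]/R$. The expected time spent at $i$ during one visit to $A$ is $\pi_i/R$. Since $D^2=2\int_0^D(D-t)\,\td t$, the Markov property gives $\E D^2=2\sum_{i\in A}\pi_i\phi_i/R$. On the other hand, \eqref{eq:B} implies
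\[
V[\phi]=2\sum_i\pi_i\phi_i\,(-L\phi)_i=2\sum_{i\in A}\pi_i\phi_i .
\]
Hence $1+v=R\,V[\phi]/G[\phi]^2=\err(n)$, and both claims follow from Theorem~\ref{th:main}.

\appendix

\section{The two-variable problem}\label{app}

We study \eqref{eq:XN} in the variables $x=\alpha^2$ and $y=m\alpha\beta/2$. These range over the convex set $\{0<x<1,\ 0<2y<m\sqrt x\}$. With $f$ as in \eqref{eq:f} and $g(a,b)=b\artanh(a/b)$, we have
\[
X=\frac{xy}{x+y},\qquad K=f(x)+2g(2y,m\sqrt x).
\]
The function $X$ is concave and strictly increasing in each variable. On $0<a<b$, the function $g$ is the perspective of a convex function, and so is convex. It is strictly decreasing in $b$, with limit $a$ as $b\to\infty$. Since $\sqrt x$ is concave, $g(2y,m\sqrt x)$ is convex in $(x,y)$.

\begin{lemma}\label{le:finite}
For $s>0$, problem \eqref{eq:XN} has a unique solution, and its constraint binds. The value $X_N(s)$ is strictly increasing in $s$ and in $N$.
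\end{lemma}

\begin{proof}
The feasible set is nonempty. Since $X\le\min(\alpha^2,m\alpha\beta/2)$, a maximizing sequence keeps $\alpha$ and $\beta$ away from $0$. The constraint then keeps them away from $1$, so a maximizer exists. If the constraint were slack there, we could raise $y$ and hence $X$.

Two distinct maximizers would have different values of $x$. Their midpoint would be a maximizer by concavity of $X$, and its constraint would be slack by strict convexity of $f$. This is a contradiction.

Finally, raising $s$ or $m$ makes the constraint slack at the old optimal $(x,y)$, and so strictly raises the value.
\end{proof}

\begin{lemma}\label{le:infinite}
For $s>0$, there is a unique $\alpha\in(0,1)$ such that $x_*=\alpha^2$ and $y_*=\alpha^2\rho(\alpha)$ satisfy $f(x_*)+4y_*=s$. For this pair,
\[
\frac1{X_\infty(s)}=\frac1{x_*}+\frac1{y_*}\qquad\text{and}\qquad 0\le\frac1{x_*}-1\le\frac1{y_*} .
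\]
Moreover, whenever $0\le x<1$, $y\ge0$, and $f(x)+4y\le s$,
\begin{equation}\label{eq:tangent}
\frac x{x_*^2}+\frac y{y_*^2}\le\frac1{x_*}+\frac1{y_*} .
\end{equation}
\end{lemma}

\begin{proof}
Differentiation gives $f'(\alpha^2)=4\rho(\alpha)^2$, so $\rho$ is increasing. Hence $f(x_*)+4y_*$ increases continuously from $0$ to $\infty$ with $\alpha$, which gives existence and uniqueness. Write $\rho=\rho(\alpha)$.

By convexity, $f(x)\ge f(x_*)+4\rho^2(x-x_*)$. So $f(x)+4y\le s$ implies $\rho^2x+y\le\rho^2x_*+y_*$. Dividing by $y_*^2=\rho^2x_*^2$ gives \eqref{eq:tangent}.

Let $X_*=x_*y_*/(x_*+y_*)$ and $\theta=X_*/y_*$, so that $1-\theta=X_*/x_*$. A point which is feasible in \eqref{eq:XN} satisfies $f(x)+4y\le K\le s$. By \eqref{eq:tangent},
\[
\frac{xy}{x+y}\le(1-\theta)^2x+\theta^2y=X_*^2\left(\frac x{x_*^2}+\frac y{y_*^2}\right)\le X_* .
\]
Thus $X_N(s)\le X_*$ for all $N$. Conversely, if $0<y<y_*$, then $(x_*,y)$ is feasible for all large $m$, because $K\to f(x_*)+4y<s$. Hence $X_\infty(s)=X_*$, which is \eqref{eq:param}.

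Finally, $\artanh\alpha\le\alpha/(1-\alpha^2)$ gives $\rho^2\le1/(1-x_*)$. Hence $\rho\,(1-x_*)\le1$, which is the inequality $1/x_*-1\le1/y_*$.
\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{-1.5em}
\setlength{\leftskip}{1.5em}
\setlength{\parskip}{0.3em}

\noindent\hspace*{-1.5em}Aldous, D. and L. Shepp (1987). ``The least variable phase type distribution is Erlang.'' \emph{Stochastic Models} 3, 467--473.

Barato, A. C. and U. Seifert (2015). ``Thermodynamic uncertainty relation for biomolecular processes.'' \emph{Physical Review Letters} 114, 158101.

Berg, H. C. and E. M. Purcell (1977). ``Physics of chemoreception.'' \emph{Biophysical Journal} 20, 193--219.

Bialek, W. and S. Setayeshgar (2005). ``Physical limits to biochemical signaling.'' \emph{Proceedings of the National Academy of Sciences} 102, 10040--10045.

Dechant, A. and S.-i. Sasa (2020). ``Fluctuation--response inequality out of equilibrium.'' \emph{Proceedings of the National Academy of Sciences} 117, 6430--6436.

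Endres, R. G. and N. S. Wingreen (2009). ``Maximum likelihood and the single receptor.'' \emph{Physical Review Letters} 103, 158101.

Gingrich, T. R., J. M. Horowitz, N. Perunov, and J. L. England (2016). ``Dissipation bounds all steady-state current fluctuations.'' \emph{Physical Review Letters} 116, 120601.

Govern, C. C. and P. R. ten Wolde (2014a). ``Energy dissipation and noise correlations in biochemical sensing.'' \emph{Physical Review Letters} 113, 258102.

Govern, C. C. and P. R. ten Wolde (2014b). ``Optimal resource allocation in cellular sensing systems.'' \emph{Proceedings of the National Academy of Sciences} 111, 17486--17491.

Harvey, S. E., S. Lahiri, and S. Ganguli (2023). ``Universal energy-accuracy tradeoffs in nonequilibrium cellular sensing.'' \emph{Physical Review E} 108, 014403. arXiv:2002.10567.

Lang, A. H., C. K. Fisher, T. Mora, and P. Mehta (2014). ``Thermodynamics of statistical inference by cells.'' \emph{Physical Review Letters} 113, 148103.

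Liu, K. and J. Gu (2025). ``Dynamical activity universally bounds precision of response in Markovian nonequilibrium systems.'' \emph{Communications Physics} 8, 62.

Mehta, P. and D. J. Schwab (2012). ``Energetic costs of cellular computation.'' \emph{Proceedings of the National Academy of Sciences} 109, 17978--17982.

Mora, T. and N. S. Wingreen (2010). ``Limits of sensing temporal concentration changes by single cells.'' \emph{Physical Review Letters} 104, 248101.

Pietzonka, P., A. C. Barato, and U. Seifert (2016). ``Affinity- and topology-dependent bound on current fluctuations.'' \emph{Journal of Physics A} 49, 34LT01.

Ptaszy\'nski, K., T. Aslyamov, and M. Esposito (2024). ``Nonequilibrium fluctuation-response relations for state observables.'' arXiv:2412.10233.

Schweitzer, P. J. (1968). ``Perturbation theory and finite Markov chains.'' \emph{Journal of Applied Probability} 5, 401--413.

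Skinner, D. J. and J. Dunkel (2021). ``Estimating entropy production from waiting time distributions.'' \emph{Physical Review Letters} 127, 198101. arXiv:2105.08681.

Vo, V. T., T. Van Vu, and Y. Hasegawa (2022). ``Unified thermodynamic--kinetic uncertainty relation.'' \emph{Journal of Physics A} 55, 405004.

\endgroup

\end{document}
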